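# Reversal of dipole stability by saturation in honeycomb defocusing photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipoles, hexapoles and vortex necklaces in the first gap of a defocusing photorefractive honeycomb lattice are analyzed rigorously in the continuum saturable model at large bias. The stable relative phase of a dipole is shown to be set by the parity of the number of empty wells on the shortest tunneling path between its lobes. For lattice intensities $I_0\le 3/5$ this proves the phase rule of the discrete model at every separation. The rule is false in general: the in-phase and out-of-phase next-nearest-neighbor dipoles exchange stability at a unique intensity $I_*$, with $2\le I_*<25/4$. Nearest-neighbor dipoles, opposite dipoles, hexapoles and vortex necklaces are classified at every intensity, and the exponential order of each growth rate is found.

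## I. Introduction

Optical induction in photorefractive crystals produces nonlinear periodic media whose depth and geometry can be varied at will [1,2], including honeycomb lattices [3]. These media carry solitons with several lobes, whose stability depends on the relative phases of the lobes. The usual guide is the discrete nonlinear Schrödinger equation at weak coupling [4–7]. In the defocusing case it predicts that two lobes $j$ bonds apart are stable in phase for odd $j$ and out of phase for even $j$.

Law, Susanto and Kevrekidis [8] tested this rule numerically in the continuum honeycomb model, at lattice intensity $I_0=0.6$ and bias $E_0=8$. Their dipoles with $j=1,2,3$, hexapoles and single-charge vortex followed the discrete predictions, apart from weak oscillatory instabilities. Later work treated double-charge vortices [9,10], and Kizin [11] observed the same parity rule numerically in one dimension.

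Rigorous continuum results include tight-binding reductions [12], the stability theory of widely separated pulses on the line [13], and instability of multibump states [14]. A nearest-neighbor reduction does not decide the stability of a dipole with empty wells between its lobes, because the relevant coupling is exponentially smaller than the one retained. Longer bonds inserted by hand into a discrete model can change stability [15], so the question has to be settled in the continuum equation.

We do so for the model of Ref. [8] at large bias, throughout the interior of the first gap except at its midpoint. At the intensity of Ref. [8], we prove the discrete rule for all separations. We also prove that it fails above a sharp intensity threshold, however deep the lattice is. To our knowledge both results are new. The tools are semiclassical tunneling estimates [16,17] and Krein signatures [18]. Tunneling through nonresonant wells was studied for linear operators by Helffer and Sjöstrand [19], and Appendix B proves the version that we need.

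Section II gives the model and the stability principle. Sections III–V treat nearest-neighbor, next-nearest-neighbor, and opposite and more distant dipoles. Section VI covers hexapoles and vortices, and Section VII concludes. The appendices prove the principle.

## II. Setup

The probe beam obeys
$$-iU_z=D\nabla^2U+\frac{E_0U}{1+I+|U|^2},\qquad I=I_0q^2,$$
$$q^2=(2\cos Y-1)^2+4\cos Y\,(1+\cos X),\qquad q\ge0. \tag{1}$$
This is the three-beam lattice of Ref. [8], with $X=3kx/2$ and $Y=\sqrt3ky/2$. The zeros of $q$ are the *wells*, and the segments joining nearest wells are the *edges*. In coordinates $(X,Y)$, the hexagon around the origin $O$ has vertices
$$A_0=(\pi,\pi/3),\quad A_1=(0,2\pi/3),\quad A_2=(-\pi,\pi/3),\quad A_{j+3}=-A_j.$$
The lines containing edges, and the perpendicular bisectors of edges, are mirror lines of $I$.

Multiply the transverse coordinates by $\frac32k\sqrt{I_0}$, and from now on write $x\in\mathbb R^2$ for the rescaled point. Put
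$$F(s)=\frac s{1+s},\qquad V=F(I),\qquad h=\frac{3k}2\sqrt{\frac{I_0D}{E_0}}.$$
Then $V=|x-c|^2+O(|x-c|^3)$ at each well $c$, and large bias means small $h$. A stationary state $U=e^{i\mu z}u$ solves
$$L_-u:=\left[-h^2\Delta+F(I+|u|^2)-E\right]u=0,\qquad E=1-\frac{\mu}{E_0}=2h(1+\nu). \tag{2}$$
As $h\to0$, the first gap becomes $0<\nu<1$ (Lemma A1).

Throughout, $I_0$ and the excited wells are fixed, $\nu$ ranges over a compact subset of $(0,1)\setminus\{1/2\}$, and $h$ is sufficiently small. The symbol $\tilde O$ denotes a bound up to a factor $e^{o(1/h)}$.

A perturbation $\zeta$ of $u$ obeys $\zeta_z=E_0h\,J\mathcal K\zeta$ to first order. Here $J$ is multiplication by $-i$, and
$$h\mathcal K\zeta=L_-\zeta+2F'(I+|u|^2)\,u\operatorname{Re}(\bar u\zeta). \tag{3}$$
We regard $J$ and $\mathcal K$ as real $2\times2$ systems. We call $u$ *stable* if the whole spectrum of $J\mathcal K$ is imaginary, so oscillatory instabilities are excluded too.

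Each lobe is modeled on the positive radial ground state $Q$ of
$$-\Delta Q+|y|^2Q+Q^3=(2+2\nu)Q.$$

The *length* of a path is its Agmon length $\int\sqrt V\,|dx|$, and $d$ is the resulting distance. Minimal paths exist and are smooth geodesics away from the wells. A pair of wells $a,b$ is *regular* if:

- at each intermediate well of a minimal path from $a$ to $b$, the two arcs issuing from that well form an angle greater than $\pi/2$;
- the number $m$ of intermediate wells has the same parity on all minimal paths.

**Proposition 1.** Let $S$ be a set of $N\ge2$ wells with phases $\theta_a\in\{0,\pi\}$, or the hexagon with phases $\theta_{A_j}=\pi lj/3$, $l\in\mathbb Z$. Then (2) has a solution $u\in H^2$ with
$$u=\sqrt h\sum_{a\in S}e^{i\theta_a}Q\!\left(\frac{x-a}{\sqrt h}\right)+O(h) \tag{4}$$
uniformly in $x$. Let $d_S$ be the least distance between wells of $S$, and put $\varepsilon=e^{-d_S/h}$. There is a symmetric matrix $M$, with quadratic form $\sum_{\{a,b\}}w_{ab}(t_a-t_b)^2$, such that:

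1. $w_{ab}=\tilde O(e^{-d(a,b)/h})$. If $a,b$ is regular and its minimal paths avoid the rest of $S$, then
$$w_{ab}=(-1)^m\cos(\theta_a-\theta_b)\,e^{-(d(a,b)+o(1))/h}.$$
2. If $M$ has $N-1$ positive eigenvalues of size $\varepsilon^{1+o(1)}$, then $u$ is stable.
3. Each eigenvalue $-\varepsilon^{1+o(1)}$ of $M$ gives an eigenvalue of $J\mathcal K$ with real part $\varepsilon^{1/2+o(1)}$. The spectrum in $\operatorname{Re}\lambda>0$ consists of at most $N-1$ eigenvalues. Both counts include multiplicity.

The proof is in Appendices A–C. For two wells, write $\sigma=1$ for the in-phase (IP) dipole and $\sigma=-1$ for the out-of-phase (OP) dipole.

**Theorem 1.** On a regular pair $a,b$, the dipole with $\sigma=(-1)^m$ is stable. For the other dipole, the spectrum off the imaginary axis is exactly one pair of simple real eigenvalues $\pm e^{-(d(a,b)+o(1))/(2h)}$.

*Proof.* The eigenvalues of $M$ are $0$ and $2w_{ab}$. Apply Proposition 1 and the symmetries $\lambda\mapsto-\lambda$ and $\lambda\mapsto\bar\lambda$ of the spectrum. ∎

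It remains to find the minimal paths. Only ratios of lengths matter for this. In Secs. III–V we therefore use the line element
$$n(q)\sqrt{dX^2/3+dY^2},\qquad n(q)=\sqrt{F(I_0q^2)},$$
and take gradients in the flat metric $dX^2/3+dY^2$. An edge has length $d_1=2g(\pi/3)$, where
$$g(Y)=\int_0^Yn(2\cos t-1)\,dt,\qquad |Y|\le\pi/3.$$

## III. Nearest Neighbor Dipole Solitons

**Theorem 2.** For every $I_0>0$, the nearest-neighbor IP dipole is stable and the OP dipole is unstable.

*Proof.* By (1), $q\ge2\cos Y-1$ in the strip $|Y|\le\pi/3$, with equality only on edges. A path from $A_0$ to the line $Y=0$ therefore has length at least $d_1/2$, with equality only for the half edge.

The perpendicular bisectors of the edges cut the plane into triangles containing one well each. By symmetry, leaving such a triangle from its well costs at least $d_1/2$, with equality only along a half edge. Hence every path between distinct wells has length at least $d_1$, with equality only for an edge. Theorem 1 applies with $m=0$. ∎

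## IV. Next Nearest Neighbor Dipole Solitons

Next-nearest neighbors can be joined along two edges or by a direct route across the hexagon. The direct route meets a higher barrier, but saturation flattens that barrier as $I_0$ grows.

**Theorem 3.** There is an absolute constant $I_*$, with $2\le I_*<25/4$, such that next-nearest-neighbor pairs are regular for $I_0\ne I_*$, and:

- for $I_0<I_*$, $m=1$, so the OP dipole is stable and the IP dipole is unstable;
- for $I_0>I_*$, $m=0$, so the IP dipole is stable and the OP dipole is unstable.

### A. Lowering the intensity

A *calibration* is a Lipschitz function $f$ on the plane with $|\nabla f|\le n(q)$ and with values in $d_1\mathbb Z$ at the wells. It is *strict* if $|\nabla f|$ has a continuous majorant that is smaller than $n(q)$ off the edges. The length of a path is at least the change of $f$ along it. For strict $f$, equality forces the path to follow edges.

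**Lemma 1.** Let $f$ be a calibration at intensity $I_0$, and let $\hat I_0<I_0$. Then there is a strict calibration $\hat f$ at intensity $\hat I_0$ with $\hat f=j\hat d_1$ wherever $f=jd_1$, $j\in\mathbb Z$.

*Proof.* With $w=4\cos^2Y$, differentiating (1) gives
$$q^2\left[|\nabla q|^2-(1-q)(3+q)\right]=\frac{\left[(1+q)^2-w\right](w+q-1)^2}{w}.$$
In the triangle $T=OA_5A_0$, whose reflections tile the plane, we have $1\le w\le(1+q)^2$. The upper bound is attained only on the edge. Thus $|\nabla q|^2\ge(1-q)(3+q)$, with equality exactly on the edges.

For $q\le1$ put
$$\tau(q)=\int_0^q\frac{n(r)\,dr}{\sqrt{(1-r)(3+r)}}.$$
This is the length along an edge from a well to level $q$, so $\tau(1)=d_1/2$. From any point with $q\le1$, steepest descent of $q$ reaches a well with length at most $\tau(q)$. The length is strictly smaller if the point is off the edges.

Define a continuous function $\bar q$ with values in $[0,1]$ by $\tau(\bar q)=\operatorname{dist}(f,d_1\mathbb Z)$. The right side is at most the distance to the wells. Hence $\bar q\le q$ everywhere, strictly off the edges.

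Let $\Theta$ convert length along a chain of edges, measured from a well, from intensity $I_0$ to intensity $\hat I_0$. Then $\Theta(jd_1)=j\hat d_1$ and $\Theta'(f)=(\hat n/n)(\bar q)$. The ratio $\hat n/n$ is strictly increasing. So $\hat f=\Theta\circ f$ satisfies
$$|\nabla\hat f|\le(\hat n/n)(\bar q)\,n(q)\le\hat n(q),$$
and the last inequality is strict off the edges. ∎

### B. The threshold

In $T$ write $t=X/3$, so that $|Y|\le t\le\pi/3$ and $|\nabla f|^2=f_Y^2+f_t^2/3$. Put
$$\eta=2\cos Y-1,\qquad p=2\cos t-1,\qquad K=(1+\eta)(3+p).$$
Here $0\le p\le\eta\le1$. The triple-angle formula turns (1) into $q^2=\eta^2+Kp^2$, and therefore
$$n(q)^2-n(\eta)^2=\frac{I_0p^2}{(1+I_0\eta^2)^2/K+(1+I_0\eta^2)I_0p^2}. \tag{5}$$

*Proof of Theorem 3.* Let $\delta\le d_1$ be the distance from $A_5$ to the segment $OA_0$. The six reflected copies of $T$ around $A_5$ form a hexagon whose boundary is at distance $\delta$ from $A_5$. Its mirror image in $OA_0$ surrounds $A_1$. A path from $A_5$ to $A_1$ must leave the first hexagon and enter the second. Reflecting a minimal path to $OA_0$ then shows that $d(A_5,A_1)=2\delta$.

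At $I_0=2$ we have $1+I_0\eta^2\le3\le K$, so (5) is at least $n(p)^2/3$. Hence $f=g(t)-g(Y)$ satisfies $|\nabla f|\le n(q)$ in $T$. It vanishes on $OA_0$ and equals $d_1$ at $A_5$. Extending it by reflection to the six triangles gives $\delta=d_1$.

On the straight segment $A_0A_2$ we have $q=2\cos(X/2)$. On an edge, $2\cos Y-1=\cos(3Y/2)/\cos(Y/2)\ge\cos(3Y/2)$. Since $\int_0^{\pi/2}n(r\cos t)\,dt=\arctan(r\sqrt{I_0})$, we obtain
$$\delta\le\frac2{\sqrt3}\arctan\!\left(2\sqrt{I_0}\right),\qquad d_1\ge\frac43\arctan\sqrt{I_0}. \tag{6}$$
At $I_0=25/4$ this gives $\delta<1.586$ and $d_1>1.587$.

Suppose that $\delta=d_1$ at some intensity. Then $\min\{d(A_5,\cdot),d_1\}$ is a calibration equal to $d_1$ on the boundary of the hexagon around $A_5$. By Lemma 1, at every lower intensity we have $\delta=d_1$, and only edges attain it. By continuity in $I_0$, the set where $\delta=d_1$ is thus an interval $(0,I_*]$ with $2\le I_*<25/4$.

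For $I_0<I_*$ the only minimal path is $A_5A_0A_1$, whose angle at $A_0$ is $2\pi/3$. For $I_0>I_*$ we have $d(A_5,A_1)<2d_1$, so no minimal path contains a third well. Theorem 1 completes the proof. ∎

## V. Opposite and More Distant Dipole Solitons

### A. Opposite dipoles

**Theorem 4.** For every $I_0>0$, the opposite IP dipole is stable and the OP dipole is unstable.

*Proof.* The wells $A_1$ and $A_4$ are mirror images in $Y=0$. This line splits a minimal path into two halves, each of length $d(A_1,\{Y=0\})\le3d_1/2$.

If one half contains another well, the bounds of Sec. III force it to be an edge followed by a half edge. Geodesics do not branch away from wells, so the path continues along that edge to the next well. The other half then has the same form. Thus a minimal path has either $m=0$, or $m=2$ with both angles $2\pi/3$. The pair is regular with even $m$. ∎

### B. Dipoles of arbitrary separation

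**Theorem 5.**

(a) Let $I_0\le3/5$. Any two wells $j$ bonds apart form a regular pair with $m=j-1$ and distance $jd_1$. Their dipole is stable if and only if $\sigma=(-1)^{j-1}$.

(b) Fix two wells whose connecting straight segment contains no other well. For all sufficiently large $I_0$, their IP dipole is stable and their OP dipole is unstable.

*Proof.* (a) Take $I_0=3/5$. On $[0,1]$ we have
$$\frac{(1+I_0\eta^2)^2}{1+\eta}\le\frac{32}{25},\qquad \frac1{3+p}\le\frac{4-p^2}{12}.$$
The first inequality follows from convexity of its numerator. The denominator in (5) is then at most $\frac{32}{75}(1+2p^2)$, so
$$n(q)^2-n(\eta)^2\ge\tfrac{45}{64}F(2p^2). \tag{7}$$

Let $g_2$ be the function $g$ at intensity $2$, and set $g_*=\kappa g_2$ with $\kappa=d_1/g_2(\pi/3)$. By (6), $g_2(\pi/3)>0.636$. The means of $2\cos t-1$ over the two halves of $[0,\pi/3]$ are below $0.91$ and $0.4$. Since $n$ is concave and increasing, Jensen's inequality gives
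$$d_1\le\tfrac\pi3\,[n(0.91)+n(0.4)]<0.914.$$
Hence $\kappa<1.44$ and $\kappa^2/3<45/64$. By (7), the functions $g_*(t)\pm g(Y)$ have gradient smaller than $n(q)$ in $T$, off the edge. The ratio $g_*'/g'$ is increasing, and $g_*-2g$ vanishes at $0$ and $\pi/3$. Therefore $0\le g_*\le2g$ on $[0,\pi/3]$.

On the half $Y\ge0$ of $T$, define
$$f=\min\{g(Y),\ g_*(t)-g(Y)\}.$$
On the triangle $OA_0A_1$, use rotated coordinates $(t',Y')$ with $Y'=-t'$ on $OA_0$, and define $f=g_*(t')+g(Y')$. Both definitions give $g_*-g$ on $OA_0$, and $f=0$ on $Y=0$.

Extend $f$ to the hexagon, evenly in $X$ and oddly in $Y$. Along each edge, $f$ then increases with $Y$ at unit rate with respect to length. Every edge joins consecutive horizontal rows of wells, so translates of $f$ fit together after adding constants. This gives a strict calibration that increases by $d_1$ from each row to the next. Lemma 1 gives one for each $I_0<3/5$ too.

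Let $e_1,e_2,e_3$ be the edge vectors leaving a well $a$. Any other well is $b=a+\sum n_ie_i$, with integers $n_i$ whose sum is $0$ or $1$. Alternating positive and negative steps gives an edge path to $b$ with $|n_i|$ steps $\operatorname{sign}(n_i)e_i$. After relabeling, these steps all lie in $\{e_1,-e_2,-e_3\}$ or all lie in its negative. A rotated copy of $f$ therefore increases at unit rate along the whole path. So this path is minimal, and by strictness every minimal path is a shortest edge path.

(b) As $I_0\to\infty$, $n(q)$ increases to $1$, uniformly away from the wells. Thus $d$ increases to the flat distance. For $I_0\ge1$, only a fixed finite set of wells can lie on minimal paths between the given pair. The strict triangle inequality excludes each of them for large $I_0$, so $m=0$. ∎

## VI. Hexapole Solitons and Vortex Necklaces

**Theorem 6.** Let $I_0>0$.

(a) On a finite edge-connected set of $N\ge2$ wells, a real state (4) is stable if and only if all lobes have the same sign.

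(b) On the hexagon, the IP hexapole ($l=0$) and the single-charge vortices ($l=\pm1$) are stable. The double-charge vortices ($l=\pm2$) and the OP hexapole ($l=3$) have exactly five eigenvalues with positive real part, each real part being $\varepsilon^{1/2+o(1)}$.

*Proof.* By Sec. III and Proposition 1, edges have weight $\cos(\theta_a-\theta_b)\varepsilon^{1+o(1)}$, and all other weights are exponentially smaller. If the cosines on the edges share one sign, connectedness gives $N-1$ eigenvalues of $M$ with that sign and size $\varepsilon^{1+o(1)}$. This proves (b) and the stable case of (a). If both signs occur among the lobes in (a), the test vector $t_a=\cos\theta_a$ gives an eigenvalue $-\varepsilon^{1+o(1)}$. ∎

Part (b) proves, at large bias, the pattern reported in Refs. [8–10].

## VII. Conclusions

In a deep defocusing honeycomb lattice, the stable phase of a dipole on a regular pair changes by $\pi$ for each empty well on the minimal tunneling path. The discrete model assumes that this path follows the bonds. That is true at every separation for $I_0\le3/5$, but for next-nearest neighbors it fails at all $I_0>I_*$.

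The required bias is not explicit, so the theorems do not certify the particular value $E_0=8$ of Ref. [8]. They concern spectral stability and leave nonlinear stability open. They also exclude the band edges and the gap midpoint, where two linear bands of opposite Krein signature resonate. Computing $I_*$ and following the exchange of stability to moderate bias are natural next steps.

## Appendix A: Linear estimates and existence

For a small fixed $\rho>0$, the *plug* at a well $c$ is $B_c=(\rho-d(\cdot,c))_+$. Consider
$$L=-h^2\Delta+V_1-E+hW,$$
where $V_1$ is $V$ plus some plugs. We assume that $W-\sum_{a\in S}W_a((x-a)/\sqrt h)\to0$ uniformly, with each $W_a$ continuous and vanishing at infinity. Set $W_c=0$ for $c\notin S$. The domain is the plane, or a smooth neighborhood of one well with Dirichlet conditions. The next two lemmas adapt standard estimates [16,17] to infinitely many wells.

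**Lemma A1.** After a unitary identification, $L/h$ converges in the norm resolvent sense to
$$\bigoplus_{c\ \mathrm{unplugged}}\left(-\Delta+|y|^2-2-2\nu+W_c\right).$$
Here $W$ may be a symmetric matrix. If no summand has a kernel, then $\|L^{-1}\|\le C/h$.

*Proof.* Identify the discs $|y|\le h^{-1/8}$ through $y=(x-c)/\sqrt h$. Extend this by any real unitary between the orthogonal complements. Outside the discs of half that radius, both potentials exceed a multiple of $h^{-1/4}$. Both resolvents, cut off to that region, are therefore $O(h^{1/8})$. Inside the discs the potentials differ by $o(1)$, and the commutator with a cutoff contributes $O(h^{1/8})$. The resolvent identity gives the claim. ∎

**Lemma A2.** Let $L$ be scalar with $\|L^{-1}\|\le C/h$, and fix $\delta>0$. Let $\Phi$ be bounded, Lipschitz, constant on the $\delta$-disc about each well, and satisfy $|\nabla\Phi|^2\le(1-\delta)V_1$. Then $v=e^{\Phi/h}L^{-1}e^{-\Phi/h}f$ obeys
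$$\|v\|+\|h\nabla v\|\le C\|f\|/h.$$
Consequently, for compact sets $Z,Z'$ and the Agmon distance $d_{V_1}$ of $V_1$,
$$\|1_ZL^{-1}1_{Z'}\|=\tilde O\!\left(e^{-d_{V_1}(Z,Z')/h}\right). \tag{A1}$$

*Proof.* Agmon's identity gives
$$\|h\nabla v\|^2+\delta\int V_1|v|^2\le Ch\|v\|^2+\|f\|\|v\|. \tag{A2}$$
Take a periodic cutoff $\chi$, supported in the discs and equal to $1$ near the wells. Since $L\chi v=\chi f+[L,\chi]v$,
$$\|\chi v\|\le C\left(\|f\|/h+\|h\nabla v\|+h\|v\|\right).$$
Inequality (A2) controls $\|(1-\chi)v\|$ and $\|h\nabla v\|$. Absorbing the small terms proves the first claim.

For (A1), set the metric to zero on the discs. Take for $\Phi$ the resulting distance from $Z'$, truncated at a large constant and multiplied by $1-\delta$. A path of bounded length meets boundedly many discs. So these weights tend uniformly to the truncated distance $d_{V_1}(\cdot,Z')$ as $\delta\to0$. ∎

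Away from the diagonal, elliptic estimates turn such bounds into pointwise bounds on kernels and their gradients, at the cost of a power of $h$.

**Existence.** Put
$$\ell_-=-\Delta+|y|^2+Q^2-2-2\nu,\qquad \ell_+=\ell_-+2Q^2.$$
Since $Q>0$, we have $\ell_-\ge0$ with kernel spanned by $Q$, and $\ell_+>0$.

Rescale both $x$ and $u$ by $\sqrt h$. Use the form norm of $-\Delta+V/h+1$, which dominates the $H^1$ norm. The sum in (4) has residual $O(\sqrt h)$ in $L^2$. By Lemma A1, its linearization tends to $\operatorname{diag}(\ell_+,\ell_-)$ at each excited well, after rotating the phase. At empty wells the limit is invertible. The limiting kernel is spanned by the $N$ phase rotations of the lobes.

For real phases, work with real functions. For a necklace, work with functions that gain the factor $e^{i\pi l/3}$ under rotation by $\pi/3$ and are conjugated by reflection in $OA_0$. The equation preserves both classes, and neither contains a nonzero vector of the limiting kernel. The linearization is therefore uniformly invertible on them.

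The second derivative of the rescaled nonlinearity is bounded by $C|u|$. Sobolev embedding and the contraction principle give a solution with correction $O(\sqrt h)$ in the form norm. The kernel of $(-\Delta+V/h+1)^{-1}$ is dominated by that of $(1-\Delta)^{-1}$, which lies in $L^2(\mathbb R^2)$. So the correction is also $O(\sqrt h)$ uniformly, which is (4).

**Splitting into lobes.** Return to the unscaled variables. Fix $0\le P\in C_c^\infty$, $P\ne0$, and set
$$P_a=hP\!\left(\frac{x-a}{\sqrt h}\right),\qquad \tilde L=L_-+\sum_{a\in S}P_a,\qquad u_a=\tilde L^{-1}P_au.$$
Since $\ell_-+P>0$, Lemma A1 gives $\|\tilde L^{-1}\|\le C/h$. We have $u=\sum u_a$ exactly. After rescaling, $u_a$ tends in $L^2$ to $e^{i\theta_a}(\ell_-+P)^{-1}PQ=e^{i\theta_a}Q$.

By Lemma A2, $u$ is exponentially small away from $S$. The same lemma, the triangle inequality for $d$, and Sobolev embedding give, for $a\ne b$,
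$$\|u_a\|_{L^2(\operatorname{supp}P_b)}+\|u_au_b\|_{L^1}+\|u_au_b\|_{L^2}=\tilde O\!\left(e^{-d(a,b)/h}\right). \tag{A3}$$

## Appendix B: Tunneling through empty wells

Place an empty well at $0$. Near it, $\varphi=d(\cdot,0)=|x|^2/2+O(|x|^3)$ is smooth and $|\nabla\varphi|^2=V$ [16]. The field $\nabla\varphi$ has the nonresonant eigenvalues $(1,1)$ at $0$. Sternberg's linearization theorem [20] gives smooth coordinates $\xi=x+O(|x|^2)$ with $\nabla\varphi\cdot\nabla\xi=\xi$. Minimal paths into the well are rays in these coordinates.

Let $\mathcal A>0$ solve $2\nabla\varphi\cdot\nabla\mathcal A+(\Delta\varphi-2)\mathcal A=0$ with $\mathcal A(0)=1$. Put
$$\psi=\mathcal Ae^{-\varphi/h},\qquad s=\xi/\sqrt h,\qquad \Omega=\{|\xi|<\rho_0\}.$$

**Lemma B1.** Fix $\alpha\in(\pi/2,\pi)$, and then a small $\rho_0$. Let $L$ be as in Lemma A2 on the plane, with potential $V-E+O(h^2)$ in $\Omega$. Its Green function satisfies
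$$G(x,x')=\frac{\Gamma(-\nu)+o(1)}{2\pi h^2}\,\big[-2s(x)\cdot s(x')\big]^\nu\,\psi(x)\psi(x'). \tag{B1}$$
This holds uniformly for $x,x'$ in compact subsets of $0<|\xi|\le\rho_0/10$ with angle at least $\alpha$ between $\xi(x)$ and $\xi(x')$. In particular, $G<0$ there.

*Proof.* Let $\chi$ be a cutoff in $\Omega$ equal to $1$ for $|\xi|\le\rho_0/2$, and let $G_\Omega$ be the Dirichlet Green function. The identity $\chi G_\Omega-G\chi=G[L,\chi]G_\Omega$ and Lemma A2 show that $G-G_\Omega$ is exponentially smaller than $\psi(x)\psi(x')$. So we may take $G=G_\Omega$. We compare it with the Green function of the exact oscillator.

*Step 1: a uniform bound.* In the variable $s$,
$$\mathcal L:=h^{-1}\psi^{-1}L\psi=-\sum a_{ij}\partial_i\partial_j+\big(2s+O(\sqrt h)\big)\cdot\nabla-2\nu+O(h),$$
with $a_{ij}=\delta_{ij}+O(\sqrt h|s|)$. Choose $\gamma<1$ with $\gamma\sin^2(\alpha/2)>1/2$. For a unit vector $\mathbf n$, let $e_\gamma=e^{\gamma(s\cdot\mathbf n)^2}$, and write $\langle s\rangle=(1+|s|^2)^{1/2}$. We claim that
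$$\mathcal Lv=f,\quad v|_{\partial\Omega}=0,\quad|f|\le e_\gamma\quad\Longrightarrow\quad|v|\le C\left(\langle s\rangle^\nu+e_\gamma\right). \tag{B2}$$

Use (A2) with the weight $\Phi=\gamma\varphi$. The term $Ch\|v\|^2$ is absorbed outside a disc $|s|\le R$, and inside it the unweighted resolvent bound applies. Thus $\|e^{\gamma\varphi/h}L^{-1}e^{-\gamma\varphi/h}\|\le C/h$, and the adjoint obeys the same bound. For small $\rho_0$, $e^{-\gamma\varphi/h}\psi e_\gamma$ is bounded in $L^2(ds)$. The adjoint bound and interior regularity give $|v|\le C$ on each fixed disc $|s|\le R$.

For small $\rho_0$ and large $R$, direct differentiation gives
$$\mathcal Le_\gamma\ge\left[c(s\cdot\mathbf n)^2-C\right]e_\gamma\ge e_\gamma-C',$$
$$\mathcal L(|s|^\nu-1)=2\nu+O(|s|^{\nu-2}+h)\ge\nu\qquad(|s|\ge R).$$
The potential of $L$ is positive for $|s|\ge R$, so the maximum principle holds there. Comparing $\pm v$ with $e_\gamma+C(|s|^\nu-1)$ proves (B2).

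*Step 2: compactness.* Define $\mathcal G_x=h^2G(x,\cdot)/(\psi(x)|s(x)|^\nu)$. With $v,f$ as in (B2),
$$|s(x)|^{-\nu}v(s(x))=h^{-1}\int_\Omega\mathcal G_x\psi f. \tag{B3}$$
Take $\mathbf n\perp\xi(x)$. Then (B2) gives $\int|\mathcal G_x|\psi e_\gamma\,ds\le C$.

Let $\Sigma$ be the line in the $\xi$-plane bisecting the angle between $\xi(x)$ and $\xi(x')$. On $\Sigma$ we have $|s\cdot\mathbf n|\ge|s|\sin(\alpha/2)$. Hence $\psi e_\gamma\ge ce^{c|s|^2}$ within $s$-distance $1$ of $\Sigma$.

Apply elliptic estimates on balls of radius $1/\langle s\rangle$, up to the Dirichlet boundary. They show that $\mathcal G_x$ is precompact in $C^1_{\rm loc}$ as a function of $s$, and that
$$|\mathcal G_x|+|\nabla_s\mathcal G_x|\le Ce^{-c'|s|^2}\quad\text{on }\Sigma. \tag{B4}$$
The same holds for $\mathcal G_{x'}$.

*Step 3: comparison.* For $f\in C_c^\infty$ put
$$\mathcal P_rf(s)=\frac1\pi\int f\big(rs+\sqrt{1-r^2}\,y\big)e^{-|y|^2}dy,$$
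$$2v_0=-\frac{\mathcal P_0f}{\nu}+\int_0^1(\mathcal P_rf-\mathcal P_0f)\,r^{-\nu-1}dr.$$
Then $(-\Delta+2s\cdot\nabla-2\nu)v_0=f$. From $|\partial^j\mathcal P_rf|\le Cr^je^{-r^2|s|^2/2}$ we get $|\partial^jv_0|\le C\langle s\rangle^{\nu-j}$ for $j=1,2$, and then for $j=0$ by integration.

It follows that $\mathcal L(\chi v_0)=f+O(\sqrt h)$, apart from a polynomially bounded term supported in $|\xi|\ge\rho_0/2$. That term is negligible at $x$, because $\psi$ on its support is exponentially smaller than $\psi(x)$. By (B2), the quantity (B3) equals $|s(x)|^{-\nu}v_0(s(x))+o(1)$.

The whole argument applies equally to the exact oscillator $V=|x|^2$ at the points $\xi(x),\xi(x')$, with the same $v_0$. So $\mathcal G_x$ differs from its oscillator counterpart by $o(1)$ in distributions, and hence in $C^1_{\rm loc}$.

Green's formula on the side of $\Sigma$ containing $x$, with outward normal derivative $\partial_\perp$, reads
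$$\frac{h^2G(x,x')}{\psi(x)\psi(x')|s(x)|^\nu|s(x')|^\nu}=\int_\Sigma\left(\mathcal G_x\,\partial_\perp\mathcal G_{x'}-\mathcal G_{x'}\,\partial_\perp\mathcal G_x\right).$$
The flux on the right is invariant under dilation. By (B4) and dominated convergence, it differs from the oscillator value by $o(1)$.

*Step 4: the oscillator.* Mehler's formula gives
$$\frac{2\pi h^2G}{\psi(x)\psi(x')}=-\frac1\nu+\int_0^1(\mathcal M_r-1)\,r^{-\nu-1}dr,$$
$$\mathcal M_r=\frac1{1-r^2}\exp\frac{2r\,s\cdot s'-r^2(|s|^2+|s'|^2)}{1-r^2}.$$
In our range, $0\le1-\mathcal M_r\le C\min\{1,r|s||s'|\}$. Substitute $t=-2r\,s\cdot s'$. Dominated convergence and $\int_0^\infty(e^{-t}-1)t^{-\nu-1}dt=\Gamma(-\nu)<0$ give (B1). ∎

**Lemma B2.** Let $a,b\in S$ be a regular pair whose minimal paths avoid the rest of $S$. Uniformly on $\operatorname{supp}P_a\times\operatorname{supp}P_b$,
$$\tilde L^{-1}(x,x')=(-1)^m\,e^{-(d(a,b)+o(1))/h}.$$

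*Proof.* Let $\mathcal C$ be the finite set of intermediate wells on minimal paths. These paths form a compact family, so their angles all exceed some $\alpha>\pi/2$.

*Step 1: near misses.* We claim that, for small $\rho$, a minimal path meeting $\operatorname{supp}B_c$ passes through $c$. Otherwise minimal paths missing $c$ converge to one through $c$. They then contain points $z,z'$ near $c$ whose $\xi$-angle is at least $\alpha$.

Let $\vartheta$ be the angle from $\xi(z)$, and put $f=\varphi\cos(\pi\min\{\vartheta/\alpha,1\})$. Since $\nabla\vartheta\perp\nabla\varphi$, for $0<\vartheta<\alpha$ we have
$$\frac{|\nabla f|^2}{V}=\cos^2\frac{\pi\vartheta}\alpha+\Big(\frac{\pi}{2\alpha}\Big)^2\big(1+O(|\xi|)\big)\sin^2\frac{\pi\vartheta}\alpha<1.$$
Elsewhere $|\nabla f|^2=V$. An arc from $z$ to $z'$ near $c$ that misses $c$ is thus longer than $\varphi(z)+\varphi(z')$. This contradicts minimality.

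*Step 2: expansion.* Let $L_1$ be $\tilde L$ with plugs at all wells outside $S\cup\mathcal C$. For small $\rho$, the sum $d(a,\cdot)+d(\cdot,b)$ exceeds $d(a,b)$ by a fixed amount on these plugs. By the resolvent identity and Lemma A2, replacing $\tilde L$ by $L_1$ makes an error exponentially smaller than $e^{-d(a,b)/h}$.

Set
$$L_0=L_1+\sum_{c\in\mathcal C}B_c,\quad G_0=L_0^{-1},\quad G_c=(L_0-B_c)^{-1},\quad T_c=B_c+B_cG_cB_c.$$
All these inverses have norm $O(1/h)$, and $L_0>0$, by Lemma A1. Let $d_0\ge d$ be the Agmon distance of the fully plugged potential $V_0$. The kernel of $G_0$ is positive, and off the diagonal
$$G_0(x,x')=e^{-(d_0(x,x')+o(1))/h} \tag{B5}$$
locally uniformly. The upper bound is (A1). For the lower bound, $G_0$ dominates the Green function of $-h^2\Delta+V_0+\delta$ for every fixed $\delta>0$. The Feynman–Kac large-deviation bound [17] makes the latter at least $e^{-(d_{V_0+\delta}+o(1))/h}$. Now let $\delta\to0$.

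Using $T_c=B_c+B_cG_0T_c$, one obtains the multiple-scattering series
$$L_1^{-1}=G_0+\sum_{j\ge1}\ \sum_{c_i\in\mathcal C,\ c_i\ne c_{i+1}}G_0T_{c_1}G_0\cdots T_{c_j}G_0.$$
Each passage between different plugs costs a factor $e^{-c/h}$. So the series converges, and all but finitely many terms are negligible.

*Step 3: signs.* A term with $j$ factors $T_c$ is an integral over points $z_i,z_i'\in\operatorname{supp}B_{c_i}$. Assign to these points the cost
$$d_0(a,z_1)+d(z_1,z_1')+d_0(z_1',z_2)+\dots+d_0(z_j',b)\ \ge\ d(a,b).$$
Partition the plugs into small pieces and apply (A1). This shows that only an arbitrarily small neighborhood of the equality set matters, and that the total is $\tilde O(e^{-d(a,b)/h})$.

At equality the arcs form a minimal path, and the $d_0$-arcs avoid the interiors of the plugs. The plugs are balls for $d$, so by Step 1 the path meets each one in at most one interval, which passes through its well. Hence $c_1,\dots,c_j$ are exactly the intermediate wells of the path, and $z_i,z_i'$ are its entry and exit points. In particular $j\equiv m\pmod 2$.

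Near the equality set, the diagonal part $B_c$ of $T_c$ does not contribute, and each $G_{c_i}(z_i,z_i')$ is negative by Lemma B1. Every remaining contribution therefore has sign $(-1)^m$, so there is no cancellation. This includes the case $j=0$.

Finally, fix one minimal path and integrate over small balls just inside its entry and exit points. Equations (B1) and (B5) give the matching lower bound. ∎

## Appendix C: The spectrum

We complete the proof of Proposition 1. The operator $J\mathcal K$ is a bounded, relatively compact perturbation of a skew-adjoint one. Its spectrum off the imaginary axis therefore consists of eigenvalues of finite multiplicity. For such an eigenvalue, $(\mathcal K+\lambda J)\zeta=0$ implies
$$\langle\mathcal K\zeta,\zeta\rangle=\langle J\zeta,\zeta\rangle=0. \tag{C1}$$
The first equality bounds the form norm of $\zeta$ by $C\|\zeta\|$, and hence $|\lambda|\le C$.

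By Lemma A1 and a Neumann series, $J\mathcal K$ converges in the norm resolvent sense to the direct sum of its single-well limits. Bounded sequences of eigenvalues accumulate only on the limiting spectrum, and Riesz projections converge in norm [21].

**Eigenvalues away from zero.** At an excited well the eigenvalues are $\pm i\omega$, where $\omega^2$ runs through the spectrum of $\ell_-^{1/2}\ell_+\ell_-^{1/2}\ge\ell_-^2$. The fourth eigenvalue of $\ell_-$ is at least $4-2\nu>2$. So at most three values of $\omega$ lie in $[0,2]$. They are $0,2,2$, because
$$\ell_-(y_jQ)=-2\partial_jQ,\qquad\ell_+\partial_jQ=-2y_jQ.$$
All nonzero modes at an excited well have positive energy $\langle\mathcal K\zeta,\zeta\rangle$.

At an empty well the frequencies are $2|j-\nu|$, $j\ge0$. Only $j=0$ has negative energy. Its frequency $2\nu$ is less than $2$ and differs from $2-2\nu$.

On every nonzero limiting eigenspace the energy is therefore uniformly definite, and so is $i\langle J\zeta,\zeta\rangle$. These eigenvalues are semisimple. By convergence of the Riesz projections, (C1) cannot hold near them. Hence all nonimaginary eigenvalues tend to $0$.

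Put $\beta=\langle\ell_+^{-1}Q,Q\rangle/\|Q\|^2$. Since $\beta>0$, the limiting eigenvalue $0$ has algebraic multiplicity $2N$. Because $\mathcal K(iu)=0$ and the spectrum is symmetric, at most $N-1$ eigenvalues have positive real part.

**The matrix $M$.** Define
$$w_{ab}=\frac{\operatorname{Re}\langle\tilde L^{-1}P_au,P_bu\rangle}{h^3\|Q\|^2}.$$
Statement 1 follows from (4), (A3) and Lemma B2.

The vectors $\zeta_a=iu_a/(h\|Q\|)$ are asymptotically orthonormal. We have
$$L_-u_a=\sum_{c\in S\setminus\{a\}}(P_au_c-P_cu_a),\qquad\operatorname{Re}(\bar u\,iu_a)=-\sum_{c\in S\setminus\{a\}}\operatorname{Im}(\bar u_cu_a).$$
So (3) and (A3) give $\mathcal K\zeta_a=\tilde O(\varepsilon)$ and $\langle J\zeta_a,\zeta_b\rangle=\tilde O(\varepsilon)$. For $a\ne b$ they also give
$$\langle\mathcal K\zeta_a,\zeta_b\rangle=-w_{ab}+\tilde O(\varepsilon^2).$$
The rows of this matrix sum to zero, since $\mathcal K(iu)=0$. It therefore equals $M+\tilde O(\varepsilon^2)$.

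Let $\Pi$ be the spectral projection of $\mathcal K$ on its $N$ small eigenvalues, let $\Pi'=1-\Pi$, and let $\Lambda$ be the restriction of $\mathcal K$ to $\operatorname{ran}\Pi$. Since $\Pi'\zeta_a=\tilde O(\varepsilon)$, the min–max principle relates the ordered eigenvalues by
$$\Lambda_j=(1+o(1))M_j+\tilde O(\varepsilon^2). \tag{C2}$$
Also $\Pi J\Pi=\tilde O(\varepsilon)$.

**Eigenvalues near zero.** For small $\lambda$, eliminate
$$\Pi'\zeta=-\lambda\left[\Pi'(\mathcal K+\lambda J)\Pi'\right]^{-1}\Pi'J\Pi\zeta.$$
The vector $J\zeta_a$ tends to the normalized lobe $e^{i\theta_a}Q/\|Q\|$. On this vector the inverse tends to $\ell_+^{-1}$ as $h,\lambda\to0$. The small eigenvalues are thus, with multiplicity, the zeros of the determinant of the analytic matrix
$$\Lambda+\lambda\,\tilde O(\varepsilon)+\lambda^2\big(\beta+o(1)+O(\lambda)\big). \tag{C3}$$
Their eigenvectors satisfy
$$\langle\mathcal K\zeta,\zeta\rangle=\langle\Lambda\Pi\zeta,\Pi\zeta\rangle+|\lambda|^2(\beta+o(1))\|\Pi\zeta\|^2. \tag{C4}$$

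Under the hypothesis of statement 2, (C2) gives $N-1$ positive eigenvalues of $\Lambda$. The remaining one is exactly zero, so $\Lambda\ge0$. Then (C4) contradicts (C1) for any nonimaginary $\lambda$, and $u$ is stable.

If instead $\Lambda_j=-\varepsilon^{1+o(1)}$, put $\lambda_j=\sqrt{-\Lambda_j/\beta}$. Pass to a subsequence along which all ratios $\Lambda_i/\Lambda_j$ converge in $[-\infty,\infty]$. On a circle $|\lambda/\lambda_j-1|=r$ with small fixed $r$, we have $\|(\Lambda+\beta\lambda^2)^{-1}\|\le C/\lambda_j^2$. The other terms of (C3) are $o(\lambda_j^2)$ there. By Rouché's theorem for matrices, the determinant of (C3) has as many zeros inside the circle as $\det(\Lambda+\beta\lambda^2)$. This proves statement 3. ∎

## References

1. N. K. Efremidis, S. Sears, D. N. Christodoulides, J. W. Fleischer and M. Segev, Phys. Rev. E **66**, 046602 (2002).
2. J. W. Fleischer, M. Segev, N. K. Efremidis and D. N. Christodoulides, Nature **422**, 147 (2003).
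3. O. Peleg *et al.*, Phys. Rev. Lett. **98**, 103901 (2007).
4. D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 1 and 20 (2005).
5. G. Kalosakas, arXiv:nlin/0512028.
6. P. G. Kevrekidis, H. Susanto and Z. Chen, Phys. Rev. E **74**, 066606 (2006).
7. K. J. H. Law, P. G. Kevrekidis, V. Koukouloyannis, I. Kourakis, D. J. Frantzeskakis and A. R. Bishop, arXiv:0812.2270.
8. K. J. H. Law, H. Susanto and P. G. Kevrekidis, arXiv:0805.2698.
9. K. J. H. Law, P. G. Kevrekidis, T. J. Alexander, W. Królikowski and Yu. S. Kivshar, arXiv:0812.3439.
10. B. Terhalle *et al.*, Phys. Rev. A **79**, 043821 (2009).
11. P. P. Kizin, arXiv:1611.09262.
12. D. Pelinovsky and G. Schneider, arXiv:0711.2694; R. Fukuizumi and A. Sacchetti, J. Stat. Phys. **156**, 707 (2014); A. Sacchetti, arXiv:1902.09143.
13. L. Bengel and B. de Rijk, arXiv:2502.02467.
14. N. Ackermann and T. Weth, arXiv:1706.06950.
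15. P. G. Kevrekidis, arXiv:1302.6282.
16. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
17. B. Simon, Ann. Math. **120**, 89 (1984).
18. T. Kapitula, P. G. Kevrekidis and B. Sandstede, Physica D **195**, 263 (2004).
19. B. Helffer and J. Sjöstrand, Math. Nachr. **124**, 263 (1985).
20. S. Sternberg, Amer. J. Math. **79**, 809 (1957).
21. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. IV.
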